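\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remarks}{Remarks}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\SSS}{\mathbb S}\newcommand{\ii}{{\rm i}}\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathfrak F}\newcommand{\DD}{\mathcal D}\newcommand{\dd}{\mathsf d}
\newcommand{\AAA}{\mathsf A}\newcommand{\MM}{\mathsf M}\newcommand{\Id}{{\rm Id}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ua}{\underline\alpha}\newcommand{\oa}{\overline\alpha}

\title{KAM theory for generalized SQG patches with exponents in $(0,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct smooth time quasi-periodic patches near the disc for the equation $({\rm gSQG})_\alpha$. For any finite set of excited modes, they exist for a set of exponents $\alpha$ of asymptotically full measure in the whole interval $(0,2)$. We also treat a fixed exponent, with amplitudes in a set of density one. This is done for every transcendental $\alpha$ and every set of modes larger than one, and for every $\alpha\neq1$ and a large family of sets of modes. The exponent $\alpha=1$ itself is not covered. The proof combines a block reduction of the linearized operator, a paradifferential fixed point argument and an explicit computation of the twist.
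\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider the generalized surface quasi-geostrophic equation
\[
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad \mathbf v=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\vartheta,\qquad 0<\alpha<2 .
\]
It reduces to the SQG equation for $\alpha=1$, and formally to the Euler equation for $\alpha=0$. A patch is a solution $\vartheta=\mathbf 1_{D_t}$. Near the unit disc we describe $\partial D_t$ by $z(\theta)=R(\theta)e^{\ii\theta}$ with $R=(1+2r)^{1/2}$. In a rotating frame with parameter $\Omega\in\R$, the contour dynamics equation of \cite[Section 2]{HHM} reads
\begin{equation}\label{eq}
\partial_tr+\Omega\,\partial_\theta r=\partial_\theta\Psi[r],\qquad \Psi[r](\theta)=\frac{C_\alpha}{2\pi}\int_{D_t}\frac{dA(\zeta)}{|z(\theta)-\zeta|^{\alpha}},\qquad C_\alpha=\frac{\Gamma(\frac\alpha2)}{2^{1-\alpha}\Gamma(1-\frac\alpha2)} .
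\end{equation}
For $\alpha\ne1$, the linear frequencies at the disc are $\Omega n+\Omega_\alpha(n)$, where $b=\alpha/2$ and
\begin{equation}\label{w}
\Omega_\alpha(n)=w(1)n-W(n),\quad W(n)=nw(n),\quad w(n)=\kappa_0\frac{\Gamma(|n|+b)}{\Gamma(|n|+1-b)},\quad \kappa_0=\frac{\Gamma(1-\alpha)}{2^{1-\alpha}\Gamma(1-b)^2}.
\end{equation}

\subsection{Periodic patches}
Global regularity is unknown for $\alpha>0$, so special global solutions are of interest. Rigidly rotating patches bifurcate from the disc for $\alpha=0$ (Burbea \cite{Bu}), for $\alpha\in(0,1)$ (Hassainia and Hmidi \cite{HH}) and for $\alpha\in[1,2)$ (Castro, C\'ordoba and G\'omez-Serrano \cite{CCG}). These solutions involve no small divisors.

\subsection{Quasi-periodic patches}
Hassainia, Hmidi and Masmoudi \cite{HHM} excited an arbitrary finite set of modes and used $\alpha$ as a parameter. They obtained quasi-periodic patches for most $\alpha$ in compact subintervals of $(0,\frac12)$. G\'omez-Serrano, Ionescu and Park \cite{GIP} treated each fixed $\alpha\in(1,2)$, for suitable sets of modes, with the amplitudes as parameters. To our knowledge, no such result was available for $\alpha\in[\frac12,1]$, and none for a prescribed $\alpha\le1$. For the Euler equation, quasi-periodic patches near Kirchhoff ellipses were found in \cite{BHM}.

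\subsection{Main results and ideas of the proof}
Let $\SSS=\{j_1<\dots<j_d\}$ be a set of positive integers and $j=(j_1,\dots,j_d)$. We write $|k|$ for the $\ell^1$ norm on $\Z^d$. We say that $(\alpha,a)\in(0,2)\times\R^d$ \emph{carries a quasi-periodic patch of size $\eps$} if \eqref{eq} has a solution
\[
r(t,\theta)=\sum_{i=1}^da_i\cos(j_i\theta+\omega_it)+\mathtt p(\omega t+j\theta),
\]
where $\mathtt p\in C^\infty(\T^d,\R)$ is even and, for all $i$, $s$ and $k\in\Z^d\setminus\{0\}$,
\[
|\omega_i+\Omega j_i+\Omega_\alpha(j_i)|\le C\eps^2,\qquad\|\mathtt p\|_{H^s}\le C_s\eps^2,\qquad|\omega\cdot k|\ge\eps^{8d^2+1}|k|^{-\tau}.
\]
Here $\tau$ depends only on $d$. In the statements below, $C$ and $C_s$ are independent of $\eps$ and $a$.

\begin{theorem}\label{T1}
Let $\SSS$ and $\Omega$ be arbitrary, with $\Omega\ne0$ if $1\in\SSS$. For each $\eta>0$ there is $\eps_0>0$ with the following property. If $0<\eps=\max_i|a_i|\le\eps_0$, there is a compact set $\mathtt C(a)\subset(0,2)$ of measure at least $2-\eta$ such that $(\alpha,a)$ carries a quasi-periodic patch of size $\eps$ for all $\alpha\in\mathtt C(a)$.
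\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge1$ and $\Omega\in\R$. Assume one of the following.
\begin{enumerate}
\item $\alpha\in(0,2)$ is transcendental and $\SSS$ is any set with $1\notin\SSS$.
\item $\alpha\in(0,2)\setminus\{1\}$ is arbitrary and $\SSS=\{ms_1,\dots,ms_d\}$. Here each $s_i$ is chosen freely in a set of integers of density one, which depends on $\alpha,d,s_1,\dots,s_{i-1}$, and then $m$ is any large enough integer.
\end{enumerate}
Then, for small $\eps$, the pair $(\alpha,a)$ carries a quasi-periodic patch of size $\eps$ for all $a\in[-\eps,\eps]^d$ outside a set of measure $O(\eps^{d+1/q})$, where $q=8d^3+2$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Theorem \ref{T1} extends the main theorem of \cite{HHM} from $(0,\frac12)$ to $(0,2)$, and the solutions are $C^\infty$.
\item Theorem \ref{T2} covers every prescribed $\alpha\in(0,1)$. For $\alpha\in(1,2)$, a result of type {\rm(2)} is due to \cite{GIP}, where linear stability is also proved. We do not address stability. What is new in that range is that $\SSS$ is arbitrary in {\rm(1)}.
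\item One would like Theorem \ref{T2} for all $\alpha\in(0,2)$ and all $\SSS\not\ni1$. We do not prove this. Algebraic $\alpha$ with arbitrary $\SSS$, and $\alpha=1$, remain open. For $\alpha=1$ the dispersion is $\xi\log|\xi|$, and Step 2 of Section \ref{S5} would gain only logarithms.
\end{enumerate}
\end{remarks}

The proof has four steps.

\emph{1. Traveling waves.} As in \cite{BFM,FG}, we use the invariance under rotations to reduce the problem to an equation on $\T^d$.

\emph{2. Reducibility.} We conjugate the linearized operator to constant coefficients up to a very smoothing remainder, and then remove the remainder. This follows the strategy of \cite{BBM,BBHM}, and of \cite{FGMP} for the transport part. We keep the excited modes as one matrix block, so no action-angle variables are needed. We also do not need tame estimates for the conjugation. This is why we can dispense with the refined Egorov theorem of \cite{HHM}, which is one source of the restriction $\alpha<\frac12$.

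\emph{3. Fixed point.} We only prove that the parametrix is almost diagonal in the Littlewood--Paley decomposition, up to a fixed order. Its near-diagonal part then acts on all Sobolev spaces, and Schauder's theorem applies. Replacing Nash--Moser iterations by paralinearization goes back to H\"ormander \cite{Ho}, and was brought to KAM theory by Alazard and Shao \cite{AS1,AS2}. Our argument is a variant of theirs.

\emph{4. Non-degeneracy.} As in \cite{BBM,GIP}, the amplitudes move the frequencies. After normalization, the twist matrices are rational in $\alpha$. We evaluate them at the unphysical value $\alpha=3$, where they are diagonal plus rank one. For algebraic $\alpha$ we use large sites, an idea also present in \cite{GIP}.

\section{Traveling waves and the linearized operator}

Passing from $r(t,\theta)$ to $r(t,\theta-\Omega t)$ replaces $\omega$ by $\omega-\Omega j$. We therefore take $\Omega=0$, and make $\omega-\Omega j$ Diophantine at the end. Put $D=-\ii\partial_\varphi$, $\partial_\theta=j\cdot\partial_\varphi$ and $D_\theta=-\ii\partial_\theta$. The function $r=u(\omega t+j\theta)$ solves \eqref{eq} if
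\begin{equation}\label{F}
F(u):=\omega\cdot Du-D_\theta\Psi(u)=0\quad\text{on }\T^d,
\end{equation}
where $\Psi$ acts along the circles $\theta\mapsto\varphi+j\theta$. We write $L(u)=dF(u)$.

An operator $T$ is \emph{covariant} if $Te^{\ii l\cdot\varphi}=t(\varphi,j\cdot l)e^{\ii l\cdot\varphi}$ for a symbol $t(\varphi,\xi)=\sum_kt_k(\xi)e^{\ii k\cdot\varphi}$. Here $\xi\in\mathsf g\Z$ with $\mathsf g=\gcd\SSS$. In a suitable basis of $\Z^d$, such operators are families of operators on a circle, with $d-1$ periodic parameters. We denote by $S^p$ the usual class of smooth symbols of order $p$ in $\xi$, and we identify operators with symbols. We set $\la\xi\ra=\max(1,|\xi|)$ and $[\xi]^\alpha={\rm sgn}(\xi)|\xi|^\alpha$. Stirling's expansion gives
\begin{equation}\label{Was}
W(\xi)-\kappa_0[\xi]^\alpha\in S^{\alpha-2}.
\end{equation}

\begin{lemma}\label{Llin}
There is $s_0$ such that the following holds for $\alpha\in(0,2)\setminus\{1\}$ and real smooth $u,u'$ that are small in $H^{s_0}$.
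\begin{enumerate}
\item For all $s\ge0$, the Fourier matrices satisfy
\[
|(L(u)-L(u'))_{l,l'}|\lesssim_s\la l'\ra^3\la l-l'\ra^{-s}\big(\|u-u'\|_{s+s_0}+\|u'\|_{s+s_0}\|u-u'\|_{s_0}\big).
\]
\item $L(u)=\omega\cdot D+D_\theta(V-\mathbb K)$. Here $V$ is a real function and $\mathbb K$ is self-adjoint, with symbol $\kappa_0|z'|^{-\alpha}\la\xi\ra^{\alpha-1}$ modulo $S^{\alpha-2}$. Both depend smoothly on $u$. At $u=0$ we have $V=w(1)$ and $\mathbb K=w(D_\theta)$.
\end{enumerate}
The same holds for derivatives with respect to parameters. Derivatives in $\alpha$ increase the orders of symbols by an arbitrarily small amount.
\end{lemma}

\begin{proof}
The divergence theorem gives
\[
\Psi[r](\theta)=\frac{C_\alpha}{2\pi(2-\alpha)}\int_{-\pi}^{\pi}\frac{{\rm Im}\big(\overline{(z(\theta+\eta)-z(\theta))}\,z'(\theta+\eta)\big)}{|z(\theta+\eta)-z(\theta)|^{\alpha}}\,d\eta .
\]
The numerator vanishes to second order at $\eta=0$. Hence the integrand is $|\eta|^{2-\alpha}$ times a smooth function of $\alpha$, $\eta$ and
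\[
u,\qquad\int_0^1\partial_\theta u(\varphi+t\eta j)\,dt,\qquad\int_0^1t\,\partial^2_\theta u(\varphi+t\eta j)\,dt .
\]
Moser's composition estimates give (1). The formula also shows that $\Psi/C_\alpha$ and its differentials are holomorphic in ${\rm Re}\,\alpha<2$.

For $\alpha<1$, \cite[Propositions 3.1 and 3.2]{HHM} give the formula in (2) and the values at $u=0$, with
\[
\mathbb Kh=\frac{C_\alpha}{2\pi}\int\frac{h(\eta)\,d\eta}{|z(\eta)-z(\theta)|^\alpha},\qquad V=\frac{C_\alpha}{2\pi R(\theta)}\int\frac{\partial_\eta[R(\eta)\sin(\eta-\theta)]}{|z(\eta)-z(\theta)|^\alpha}\,d\eta .
\]
Write $|z(\theta+\eta)-z(\theta)|^{-\alpha}=|2\sin\frac\eta2|^{-\alpha}\sum_n\mathsf k_n(\varphi)e^{\ii n\eta}$. The sum is a smooth function, equal to $|z'|^{-\alpha}$ at $\eta=0$. Thus $\mathbb K$ has symbol $\sum_n\mathsf k_nw(\xi+n)$, and $V$ is a similar rapidly convergent series. These series continue analytically to $1<\alpha<2$, and (2) follows from \eqref{Was}.
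\end{proof}

\section{Structure of the frequencies}

\subsection{Linear frequencies}
Put $\omega^0_i=-\Omega_\alpha(j_i)$ and $\nu^0_i=W(j_i)$. Let $E=\{\pm e_1,\dots,\pm e_d\}\subset\Z^d$ and $Z_0=\{k\in\Z^d:j\cdot k=0\}$. For $\omega=\omega^0$, the operator $L(0)$ is diagonal with entries
\[
\dd_0(l)=\nu^0\cdot l-W(j\cdot l).
\]
We use the following non-resonance condition.
\begin{itemize}
\item[$(\mathrm N_K)$] $\nu^0\cdot k\neq0$ for $0<|k|\le K$. Moreover $\dd_0(l)\ne\dd_0(l')$ for $0<|l-l'|\le K$, unless $l$ and $l'$ both lie in $(E\cup\{0\})+k$ for some $k\in Z_0$.
\end{itemize}
For a pair $l,l'$ we always write
\[
k=l-l',\qquad\xi=j\cdot l,\qquad\xi'=j\cdot l',\qquad\Delta=[\xi]^\alpha-[\xi']^\alpha .
\]
By \eqref{Was}, $\dd_0(l)-\dd_0(l')=\nu^0\cdot k-\kappa_0\Delta+O(1)$. Fix $k$ with $j\cdot k\ne0$ and let $|\xi|\to\infty$. This difference then tends to $\nu^0\cdot k$ if $\alpha<1$, and to infinity if $\alpha>1$. Hence $(\mathrm N_K)$ is an open condition on $\alpha\ne1$. For the pairs that it concerns, it implies, locally uniformly in $\alpha$,
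\begin{equation}\label{low}
|\dd_0(l)-\dd_0(l')|\gtrsim1+|\Delta| .
\end{equation}

\subsection{Nonlinear corrections}
Define
\begin{gather*}
\tilde w(n)=\frac{n^2-b^2}{\alpha+1}w(n),\qquad g_{20}=b(b+2)w+\tilde w,\qquad g_{11}=b^2w-\tilde w,\\
P_2=(1+b)w(1),\qquad P_3=\Big(-4-3b-b^2+\frac{b(1-b)}{2b+1}\Big)w(1).
\end{gather*}
We regard $w,g_{20},g_{11}$ also as Fourier multipliers in $D_\theta$. The Taylor expansion of $\Psi$ is
\begin{equation}\label{Tay}
\begin{aligned}
\Psi(u)=\Psi(0)&+(w-w(1))u+\tfrac12P_2u^2-b\,u\,wu-\tfrac b2w(u^2)\\
&+\tfrac16P_3u^3+\tfrac12u^2g_{20}u+\tfrac12u\,g_{11}(u^2)+\tfrac16g_{20}(u^3)+O(u^4).
\end{aligned}
\end{equation}
By analyticity it suffices to check this for ${\rm Re}\,\alpha<-4$. With $\rho^2=1+2s$, the kernel is
\[
G(s,s',\eta)=(\rho\rho')^{-b}\big(\rho/\rho'+\rho'/\rho-2\cos\eta\big)^{-b}.
\]
The function $\Psi(u)$ is the potential of the unit disc at $s=u(\theta)$, plus
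\[
\frac{C_\alpha}{2\pi}\int\!\!\int_0^{u(\eta)}G(u(\theta),s',\theta-\eta)\,ds'\,d\eta .
\]
Let $A=2-2\cos\eta$. At $s=s'=0$,
\[
\partial_sG=-bA^{-b},\qquad\partial_s^2G=b(b+2)A^{-b}-2bA^{-b-1},\qquad\partial_s\partial_{s'}G=b^2A^{-b}+2bA^{-b-1}.
\]
The kernel $A^{-b}$ gives the multiplier $w$. Since $(A^{-b})''=2b(2b+1)A^{-b-1}-b^2A^{-b}$, the kernel $2bA^{-b-1}$ gives $-\tilde w$. This yields \eqref{Tay}, with $P_2,P_3$ the derivatives of the potential of the disc. Their values follow from $\Psi(c)=(1+2c)^{1-b}\Psi(0)$ for constant $c$, and from $bw(0)=(1-b)w(1)$.

For integers $m\ne0$ and $n\ge1$, set
\begin{align*}
T(m,n)&=P_2-b\big(w(m)+w(n)+w(m+n)\big),\\
Q(m,n)&=P_3+2g_{20}(m)+2g_{20}(n)+g_{11}(m+n)+g_{11}(m-n)+g_{11}(0),\\
\mathsf N(m,n)&=Q(m,n)+\sum_\pm\frac{(m\pm n)\,T(m,\pm n)^2}{W(m)\pm W(n)-W(m\pm n)} .
\end{align*}
The formula for $T$ is used for both signs of its second argument. If $|m|=n$, we omit the term with $m\pm n=0$ and divide the total by $2$. The denominators do not vanish, because $w$ is strictly monotone on the positive integers. The \emph{twist matrix} is $\AAA_{ii'}=\mathsf N(j_i,j_{i'})$.

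Let $u=\sum_{e\in E}z_ee^{\ii e\cdot\varphi}+u_2$, where $u_2$ has zero mean and solves \eqref{F} to second order. By \eqref{Tay}, the coefficient of $u_2$ at $l=e+e'\ne0$ is
\[
(j\cdot l)\,T(j\cdot e,j\cdot e')\,z_ez_{e'}/\dd_0(l),
\]
halved if $e=e'$. We insert this in \eqref{Tay}. If $\omega-\omega^0=O(|z|^2)$, we get
\begin{equation}\label{bif}
F(u)_{\pm e_i}=\pm\Big(\omega_i-\omega_i^0-j_i\sum_{i'}\AAA_{ii'}z_{e_{i'}}z_{-e_{i'}}\Big)z_{\pm e_i}+O(|z|^4).
\end{equation}

Next put $U(n)=bw(n)-P_2$ and
\[
\mathsf C(n)=-P_3-2g_{20}(n)-g_{11}(0)+\begin{cases}-2U(n)^2/w(n),&\alpha<1,\\ 2w(n)+4U(n),&\alpha>1.\end{cases}
\]

\begin{lemma}\label{Las}
For some $p<1$, we have $\xi\,\mathsf N(\xi,n)+\mathsf C(n)\xi+\alpha(n^2-1)W(\xi)\in S^p$.
\end{lemma}

\begin{proof}
For $\xi\ne0,\pm n$ we have
\begin{equation}\label{Y}
\xi\,\mathsf N(\xi,n)=\xi Q(\xi,n)+Y(\xi)-Y(\xi-n),\qquad Y(\xi)=\frac{\xi(\xi+n)T(\xi,n)^2}{W(\xi)+W(n)-W(\xi+n)} .
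\end{equation}
Modulo $S^{\alpha-1}$,
\[
\xi Q=\big(P_3+2g_{20}(n)+g_{11}(0)\big)\xi+\alpha(\alpha+2-n^2)W(\xi).
\]
If $\alpha<1$, then $Y=\xi^2U(n)^2/W(n)$ modulo $S^{1+\alpha}$, and $W\in S^\alpha$. The claim follows.

If $\alpha>1$, then modulo $S^{\alpha-2}$ we have $T=-U(n)-\alpha w(\xi)$ and $W(\xi+n)-W(\xi)=n\alpha w(\xi)$. Therefore
\[
Y=-\frac{\xi^2}n\big(\alpha w(\xi)+2U(n)+w(n)\big)\quad\text{modulo }S^{\max(\alpha,3-\alpha)} .
\]
Thus $Y(\xi)-Y(\xi-n)=-\alpha(\alpha+1)W(\xi)-2(2U(n)+w(n))\xi$ modulo an order less than $1$, which gives the claim.
\end{proof}

\subsection{Non-degeneracy and transversality}
For $1\le i\le d$, set
\[
\dd_i(l)=\sum_{i'}l_{i'}j_{i'}\AAA_{i'i}-\xi\,\mathsf N(\xi,j_i),\qquad\xi=j\cdot l,
\]
where the last term is $0$ for $\xi=0$. Put $\dd=(\dd_0,\dots,\dd_d)$. We call $(\alpha,\SSS)$ \emph{$K$-admissible} if $(\mathrm N_K)$ holds, $\det\AAA\ne0$, and
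\begin{equation}\label{TK}
|\dd(l)-\dd(l')|\gtrsim|l-l'|\qquad\text{whenever }|l-l'|>K .
\end{equation}

\begin{proposition}\label{Ptr}
Let $\alpha\in(0,2)$ be transcendental. Then $(\mathrm N_K)$ holds for all $K$ and all $\SSS$. If $1\notin\SSS$, then $(\alpha,\SSS)$ is $K$-admissible for all $K\ge2$.
\end{proposition}

\begin{proof}
The quotient
\[
\frac{w(n)}{w(1)}=\prod_{i=1}^{n-1}\frac{i+b}{i+1-b}
\]
belongs to $\mathbb Q(\alpha)$. For $n\ge2$ it has a pole at $b=n$ which the previous quotients do not have. So the $W(n)$, $n\geq1$, are linearly independent functions of $\alpha$, and their values at a transcendental $\alpha$ are independent over $\mathbb Q$. Since $W$ is odd, a relation $\sum k_iW(j_i)=W(\xi)-W(\xi')$ with $k\ne0$ forces $\xi=j\cdot e$, $\xi'=j\cdot e'$ and $k=e-e'$ with $e,e'\in E\cup\{0\}$. This proves $(\mathrm N_K)$.

Let $\MM_{ii'}=\AAA_{ii'}+\mathsf C(j_{i'})+\alpha(j_{i'}^2-1)w(j_i)$. By Lemma \ref{Las},
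\[
\dd_{i'}(l)-\dd_{i'}(l')+\alpha(j_{i'}^2-1)\big(\dd_0(l)-\dd_0(l')\big)=\sum_ik_ij_i\MM_{ii'}+O(|k|^p)
\]
for some $p\in(0,1)$. If $\MM$ is invertible, this gives \eqref{TK} for large $|k|$, and \eqref{low} covers the remaining $k$. It remains to show that $\AAA$ and $\MM$ are invertible.

For either formula for $\mathsf C$, the entries of $\AAA/w(1)$ and $\MM/w(1)$ lie in $\mathbb Q(\alpha)$. So it suffices to check that the determinants are nonzero at $\alpha=3$. By homogeneity we may take there $w(n)=n^2-\frac14$. Then $P_2=\frac{15}8$, $P_3=-\frac{525}{64}$, and
\begin{gather*}
g_{20}(n)=\tfrac14n^4+\tfrac{37}8n^2-\tfrac{75}{64},\qquad g_{11}(n)=-\tfrac14n^4+\tfrac{23}8n^2-\tfrac{45}{64},\\
T(m,n)=-3(m^2+mn+n^2-1),\qquad Q(m,n)=-3m^2n^2+15(m^2+n^2-1).
\end{gather*}
Also $W(m)+W(n)-W(m+n)=-3mn(m+n)$. With $X_i=j_i^2-1>0$, we find
\[
\AAA_{ii'}=\delta_{ii'}\frac{3X_i^3}{2j_i^2}-3X_iX_{i'},\qquad\MM_{ii'}=\delta_{ii'}\frac{3X_i^3}{2j_i^2}-\frac{X_{i'}^2}2\Big(1+\frac{25\,\epsilon_*}{j_{i'}^2-\frac14}\Big).
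\]
Here $\epsilon_*=1$ for the formula used when $\alpha<1$, and $\epsilon_*=0$ for the other one. Up to positive factors, the determinants are
\[
1-2\sum_i\frac{j_i^2}{j_i^2-1}<0\qquad\text{and}\qquad3-\sum_if(j_i),\quad f(n)=\frac{n^2}{n^2-1}\Big(1+\frac{25\,\epsilon_*}{n^2-\frac14}\Big).
\]
The function $f$ is decreasing and larger than $1$. So the second number is nonzero for $d\ge3$. For $d\le2$ and $\epsilon_*=0$, the sum is at most $\frac43+\frac98<3$. For $\epsilon_*=1$ we have
\[
f(4)<3<f(3),\qquad f(5)>2,\qquad f(6)+f(11)<3<f(6)+f(10),\qquad f(7)+f(8)<3 .
\]
These inequalities exclude the value $3$ for $d=1$ and $d=2$.
\end{proof}

\begin{proposition}\label{Pgen}
Let $\alpha\in(0,2)\setminus\{1\}$ and let $K\ge K_0(\alpha,d)$. We can choose $s_1,\dots,s_d$ successively, each freely in a set of density one, so that $(\alpha,\{ms_1,\dots,ms_d\})$ is $K$-admissible for all large $m$.
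\end{proposition}

\begin{proof}
\emph{The limit $m\to\infty$.} Let
\[
\mathsf B(t,s)=|t|^{\alpha+1}+|s|^{\alpha+1}-\tfrac12|t+s|^{\alpha+1}-\tfrac12|t-s|^{\alpha+1}.
\]
As symbols in $t\in\Z$, with $s=s_i$ fixed,
\[
\frac{W(mt)}{\kappa_0m^\alpha}=[t]^\alpha+O(m^{-2})S^0,\qquad\frac{(\alpha+1)\,mt\,\mathsf N(mt,ms)}{\kappa_0m^{\alpha+2}}=(2-\delta_{|t|,s})\,t\,\mathsf B(t,s)+o(1)S^{\max(1,\alpha)} .
\]
Indeed, the main term in the second formula comes from the terms $\tilde w$ in $Q$. The other terms of $\xi Q$ are $O(m+m^\alpha)$ in $S^{\max(1,\alpha)}$. For $t\ne0,-s$, the denominator of $Y(mt)$ in \eqref{Y} has size $m^\alpha\la t\ra^{\max(0,\alpha-1)}$. Hence $Y(mt)=O(m^{1+|\alpha-1|})$ in $S^{1+\max(1,\alpha)}$, and taking the difference in \eqref{Y} gains one order.

The increments of a symbol of order $\max(1,\alpha)$ are $O(|t-t'|+|[t]^\alpha-[t']^\alpha|)$. The last quantity is controlled by $|k|$ and the increment of the normalized $\dd_0$. So \eqref{low}, \eqref{TK} and $\det\AAA\ne0$ pass from the limit functions to all large $m$. We now check them for the limit functions.

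\emph{Twist and transversality.} The matrix $(2-\delta_{ii'})\mathsf B(s_i,s_{i'})(s_is_{i'})^{-(\alpha+1)/2}$ tends to $(2-2^\alpha)\Id$ as the ratios $s_{i+1}/s_i$ tend to infinity. So it is invertible when these ratios are large.

The function $\Theta(t)=2t\,\mathsf B(t,1)-2t+\alpha(\alpha+1)[t]^\alpha$ is bounded, and it tends to $0$ at $0$ and at infinity. For the limit functions,
\[
s_i^{-\alpha-2}\Big(\dd_i(l)-\dd_i(l')+\alpha(\alpha+1)s_i^2\big(\dd_0(l)-\dd_0(l')\big)\Big)=\theta_*k_i+\sum_{i'\ne i}k_{i'}\Theta\Big(\frac{s_{i'}}{s_i}\Big)+O_\alpha(1).
\]
Here $\theta_*=\alpha(\alpha+1)-2^\alpha$. It is nonzero, because it increases on $[0,2]$ and vanishes at $1$. Choose $i$ with $|k_i|$ maximal. This gives \eqref{TK} for $K\ge K_0(\alpha,d)$, when the ratios are large.

\emph{Non-resonance.} We add the sites one at a time. Suppose that the limit form of $(\mathrm N_K)$ holds for the sites chosen so far, for all $t,t'\in\Z$. Let $s$ be a new site. The first part of $(\mathrm N_K)$ holds for all large $s$. Up to a sign, a new resonance has the form
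\[
[t]^\alpha-[t']^\alpha=hs^\alpha+c,\qquad t-t'=hs+n,\qquad1\le h\le K .
\]
Here $(c,n)=(\sum k_is_i^\alpha,\sum k_is_i)$ ranges over a finite set determined by the old sites.

Along solutions with $s\to\infty$, the ratio $t/s$ stays bounded, and its limit points $\mathsf t$ satisfy $[\mathsf t]^\alpha-[\mathsf t-h]^\alpha=h$. The left side is symmetric about $h/2$ and strictly monotone on each side, with extremum $2(h/2)^\alpha$. Hence either $h=1$ and $\mathsf t\in\{0,1\}$, or $h=2$ and $\mathsf t=1$. Using the symmetry $(t,t')\mapsto(-t',-t)$, we may assume $t=s+\mu$ with an integer $\mu=o(s)$. The resonance becomes
\[
(s+\mu)^\alpha-s^\alpha=[\mu-n]^\alpha+c\qquad\text{or}\qquad(s+\mu)^\alpha+(s+n-\mu)^\alpha-2s^\alpha=c .
\]
If $\mu=0$ in the first case, or $\mu=n=0$ in the second, the induction hypothesis shows that the relation is one of those allowed by $(\mathrm N_K)$.

Otherwise each $\mu$ gives at most two values of $s$. In the first case the left side is strictly monotone in $s$. In the second case its derivative vanishes at most once. Indeed $y\mapsto(1+\mu y)^{\alpha-1}+(1+(n-\mu)y)^{\alpha-1}$ is strictly convex or strictly concave, and equals $2$ at $y=0$. Since $\mu=o(s)$, the resonant $s$ have density zero.
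\end{proof}

\section{Functional tools}

Fix $\ua<\oa$, both in $(0,1)$ or both in $(1,2)$. Let $J\subset(\ua,\oa)$ be a compact interval or a point. We write
\[
a=\eps x,\qquad\omega=\omega^0(\alpha)+\eps^2y,\qquad\lambda=(\alpha,x,y)\in\mathcal O=J\times[-1,1]^d\times[-C_0,C_0]^d,
\]
where $C_0>d\max_{i,i'}\sup_J|j_i\AAA_{ii'}|$. We also fix
\[
q=8d^3+2,\qquad\tau=q(8d^2+d+2),\qquad\gamma=\eps^{8d^2+1}.
\]
\emph{All norms and all symbols $O(\cdot)$ include the $L^\infty(\mathcal O)$ norms of the $\lambda$-derivatives up to order $q$.} Constants are independent of $\eps$. Each estimate below, and each smallness condition on $\eps$, involves only finitely many seminorms of the data.

\subsection{Symbols and changes of variables}
A smooth function or a symbol $f$, depending on $\eps$ and $\lambda$, belongs to $\FF_N$ if in every seminorm
\[
f_0=O(\eps^2)\qquad\text{and}\qquad\sum_{|k|\ge n}f_ke^{\ii k\cdot\varphi}=O(\eps^n)\quad(1\le n\le N).
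\]
We call $N$ the \emph{precision}. We use the unitary changes of variables $\mathcal Bh=(\det X')^{1/2}h\circ X$. Here $X=\Id+\beta j$, or $X=\Id+\beta\omega$ with $\partial_\theta\beta=0$, and $\beta\in\FF_N$ is real. In the second case $\mathcal B$ commutes with $D_\theta$ and acts on symbols by substitution.

\begin{lemma}\label{Lcalc}
After subtracting the value at $\eps=0$, the class $\FF_N$ is stable under products, smooth substitutions, and composition with $X^{\pm1}$. It is also stable under the maps $u\mapsto V,\mathbb K$.

Let $T\in S^m$ be a Fourier multiplier plus an element of $\FF_N(S^m)$. Then $\mathcal B^{-1}T\mathcal B-T\in\FF_N(S^m)$. If $g\in\FF_N(S^p)$ is self-adjoint and $p<1$, then $e^{-\ii g}Te^{\ii g}-T\in\FF_N(S^{m+p-1})$.
\end{lemma}

\begin{proof}
The classes $S^m$ are invariant under changes of variables \cite[Section 18.1]{Ho3}. By commutator estimates, $e^{\ii tg}$ is bounded on the Sobolev spaces of the circle. By Duhamel's formula, each derivative in the parameters costs at most one space derivative. Now expand $e^{-\ii g}Te^{\ii g}$ in iterated commutators up to order $n$. The remainder is the conjugate of a symbol of order $m-n(1-p)$, so its kernel is as smooth as we wish for large $n$. This proves the symbol estimates.

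To check the precision, expand each operation to order $N$ in its small arguments. The remainder is $O(\eps^N)$. Each Taylor term is multilinear and commutes with translations, so Fourier indices add up.
\end{proof}

\subsection{Small divisors}
Fix a smooth $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Let $T$ be a matrix of size at most $4d^2$, associated with a weight $\mathsf w\ge1$, and with entries $O(\mathsf w^2)$. We set
\[
\iota(T)=\chi\big(\mathsf w^\tau|\det T|/\gamma\big)\,T^{-1}.
\]
By Cramer's rule there is $\sigma=\sigma(d)$ such that
\begin{equation}\label{iota}
\iota(T)=O\big((\mathsf w/\eps)^\sigma\big),\qquad\text{and}\qquad\iota(T)=T^{-1}=O(\mathsf w^\sigma)\ \text{ if }|\det T|\gtrsim1 .
\end{equation}
For a scalar $\nu\cdot k$ we take $\mathsf w=\la k\ra$. Suppose that $\nu=\nu^0+O(\eps^2)$ and that $(\mathrm N_N)$ holds. Then the multiplier $\iota(\nu\cdot k)$ maps $\FF_N$ to $\FF_{N-\sigma}$.

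The next lemma is the usual quadratic iteration. Put $R_n=\eps^{-(3/2)^n}$.

\begin{lemma}\label{Lit}
Let $e_n(s)$, $s\ge s_0$, be increasing and log-convex in $s$. Assume that, as long as $R_n^{\sigma'}e_n(s_0)\le1$,
\[
e_{n+1}(s)\le C_{s'}\big(R_n^{s-s'}e_n(s')+R_n^{\sigma'}e_n(s_0)e_n(s)\big)\qquad(s\le s').
\]
Let $\mathsf b\ge4\sigma'+4$ and $e_0(s_0+2\mathsf b)\le\eps^{\mathsf b}$. Then, for small $\eps$, we have $e_n(s_0)\le R_n^{-\mathsf b}$. Moreover $e_n(s)\lesssim R_n^{1-\mathsf b/2}$ for each $s$ with $e_0(2s)\lesssim1$.
\end{lemma}

\begin{proof}
We argue by induction. The choice $s'=s$ gives $e_n(s)\le(2C_s)^ne_0(s)$. The choice $s=s_0$, $s'=s_0+2\mathsf b$ then gives $e_{n+1}(s_0)\le R_n^{-3\mathsf b/2}$. The last claim follows by interpolation between $s_0$ and $2s$.
\end{proof}

\subsection{Locality in frequency}
Fix $N$ and $\varrho$. Let $\Delta_0$ be the Fourier projector on $|l|\le N$. For $n\ge1$, let $\Delta_n$ be the projector on $2^{n-1}N<|l|\le2^nN$. An operator $T$ is \emph{local of order $m\ge0$} if there is a \emph{width} $\mathsf c$ such that, for each $\lambda$-derivative of order $h\le q$,
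\[
\|\Delta_n\partial_\lambda^hT\Delta_{n'}\|_{L^2\to L^2}\lesssim\begin{cases}2^{(m+h)n},&|n-n'|\le\mathsf c,\\ \eps^{N/2}2^{-\varrho\max(n,n')},&|n-n'|>\mathsf c .\end{cases}
\]
A finite product of local operators is local. The orders and the widths add up, and $\varrho$ decreases by at most the total order plus $q+1$. Operators in $\FF_N(S^m)$ are local for every $\varrho$.

\begin{lemma}\label{Lloc}
Let $g(t)$, $0\le t\le1$, be self-adjoint. Assume that $g(t)\in\FF_N(S^1)$, or that $g(t)=\frac12(f\omega\cdot D+\omega\cdot Df)$ with $f\in\FF_N$, uniformly in $t$. Then the propagator $\mathcal U$ of $\ii g$ is local of order $0$ for every $\varrho$, with a width depending only on $q$. This applies to $\mathcal B^{\pm1}$ and to $e^{\pm\ii g}$.
\end{lemma}

\begin{proof}
We use an exponential weight, in the manner of Combes and Thomas. We have $|g_{l,l'}|\lesssim_s\eps\la l\ra\la l-l'\ra^{-s}$. For large $R$, let $A=2\varrho\log R$ and
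\[
\mathsf h(l)=\exp\big(A\min(1,(|l|/R-1)_+)\big).
\]
The entries of $\mathsf hg\mathsf h^{-1}-g$ vanish unless $\min(|l|,|l'|)\le2R$. Those with $|l-l'|\le R/A$ are $O(\eps A\la l-l'\ra^{-d-1})$. The others are $O_s(R^{1+2\varrho}\la l-l'\ra^{-s})$ for every $s$. By Schur's test,
\[
\|\mathsf hg\mathsf h^{-1}-g\|\le C\eps A+C_\varrho,
\]
with $C$ independent of $\varrho$. Since $g$ is self-adjoint, Gronwall's lemma gives $\|\mathsf h\,\mathcal U\mathsf h^{-1}\|\lesssim R^{2C\eps\varrho}$. Hence the block of $\mathcal U$ from $|l|\le R$ to $|l|\ge2R$ is $O(R^{-\varrho})$ when $C\eps\le\frac12$. The same holds for $\mathcal U^*$, and Duhamel's formula treats the $\lambda$-derivatives.

It remains to gain $\eps^{N/2}$. Dyson's expansion to order $N$ shows that the off-diagonal blocks, where $|l-l'|\ge N$, are $O(\eps^N2^{C_N\max(n,n')})$. We take the geometric mean of this bound and of the previous one with a larger $\varrho$.
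\end{proof}

\section{Reducibility of the linearized operator}\label{S5}

Let $\Pi_0$ be the projector on the modes $l\in Z_0$. We shall not need $L$ on these modes, and we replace it by
\[
\tilde L=\omega\cdot D+D_\theta(V-\mathbb K)(\Id-\Pi_0)+\ii\Pi_0 .
\]
The constant $\ii$ keeps these modes away from resonance with $E$.

We partition $\Z^d$ into \emph{blocks}. The tangential blocks are the sets $E+k$ with $k\in Z_0$, and all other blocks are single points. Put
\[
\la B,B'\ra=1+\max_{l\in B,\,l'\in B'}\big(|l-l'|+|j\cdot l|+|j\cdot l'|\big),\qquad\la B\ra=\la B,\{0\}\ra .
\]
A \emph{normal form} is a block diagonal operator
\begin{equation}\label{nf}
\DD=\omega\cdot D+\Omega_\alpha(D_\theta)+\ii\Pi_0+(c-w(1))D_\theta-(\kappa-\kappa_0)[D_\theta]^\alpha+\eps^2\mathcal Z
\end{equation}
with the following properties. The numbers $c=w(1)+O(\eps^2)$ and $\kappa=\kappa_0+O(\eps^2)$ are real, and $\kappa=\kappa_0$ if $\alpha<1$. The operator $\mathcal Z$ is covariant, with bounded tangential blocks. For some $p\in(0,1)$, its diagonal entries satisfy
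\begin{equation}\label{zz}
\mathsf z(\xi)=O(\la\xi\ra^p),\qquad\mathsf z(\xi+\mathsf g)-\mathsf z(\xi)=O(\la\xi\ra^{p-1}).
\end{equation}
Let $\nu=\omega+cj$, and let $\DD_{BB'}$ denote the linear map $X\mapsto\DD_BX-X\DD_{B'}$. We call $\lambda$ \emph{good} if
\begin{gather}
|\nu\cdot k|\ge\gamma\la k\ra^{-\tau}\quad\text{for }k\ne0\ (\text{only for }k\in Z_0\text{ if }\alpha>1),\label{G1}\\
|\det\DD_{BB'}|\ge\gamma\la B,B'\ra^{-\tau}\quad(B\ne B'),\qquad|\det\DD_B|\ge\gamma\la B\ra^{-\tau}\quad(B\ne E).\label{G2}
\end{gather}
These weights are also the ones used in $\iota$. The perturbation in \eqref{nf} changes $\DD_{BB'}$ by $O(\eps^2(|k|+|\Delta|))$. So, by \eqref{low}, under $(\mathrm N_K)$ and for small $\eps$,
\begin{equation}\label{lowdet}
|\det\DD_{BB'}|\gtrsim1\ \text{ if }0<{\rm dist}(B,B')\le K,\qquad|\det\DD_B|\gtrsim1\ \text{ if }B\ne E,\ {\rm dist}(B,0)\le K .
\end{equation}

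\begin{proposition}\label{Pred}
Given $N\ge4$ and $\varrho$, there are $N_*\ge N$, $K$ and a width, depending only on $d,\ua,\oa,N,\varrho$, with the following property. Assume that $(\mathrm N_K)$ holds on $J$, that $u\in\FF_{N_*}$ is real, and that $\eps$ is small. Then, for all $\lambda\in\mathcal O$, there are a normal form $\DD$ and operators $\Phi,\Phi'$ such that:
\begin{enumerate}
\item $\Phi^{\pm1}$ and $\Phi'^{\pm1}$ are local of order $1$.
\item On each fixed Fourier mode, $\Phi=\la D_\theta\ra^{1/2}+O(\eps)$ and $\tilde L\Phi=\Phi\DD+O(\eps^3)$. The first statement also holds for $\Phi^{-1}$, $\Phi'^{\pm1}$, with the corresponding power of $\la D_\theta\ra$.
\item If $\lambda$ is good, then $\Phi'\tilde L\Phi=\DD$.
\end{enumerate}
The construction is pointwise in $\lambda$, is continuous in $u$, and commutes with the translations of $\T^d$.
\end{proposition}

\begin{proof}
We solve the homological equations with $\iota$ in place of the true inverse. When the cut-off leaves a term uncancelled, we \emph{discard} that term, symmetrized if necessary. We shall check that nothing is discarded for good $\lambda$.

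In each step, the output has any prescribed precision if the input has a large enough one. We write $\FF$ without the index, and fix the indices at the end.

\smallskip
\emph{Step 0: symmetrization.} Let $\Lambda=\la D_\theta\ra^{1/2}$. Then
\[
\Lambda^{-1}D_\theta(V-\mathbb K)\Lambda={\rm sgn}(D_\theta)\,\Lambda(V-\mathbb K)\Lambda,
\]
and commutators with ${\rm sgn}(D_\theta)$ are smoothing. Hence
\[
\Lambda^{-1}\tilde L\Lambda=\omega\cdot D+\mathcal A+\mathcal R,\qquad\mathcal A=\mathcal A^*\in\Omega_\alpha(D_\theta)+\FF,\qquad\mathcal R\in\ii\Pi_0+\FF(S^{-\infty}).
\]
The symbol of $\mathcal A$ is $V\xi-\kappa_0|z'|^{-\alpha}[\xi]^\alpha$ modulo $S^{\max(0,\oa-1)}$. Steps 1 and 2 preserve the form of $\mathcal R$.

Conjugation by $\mathcal B$ with $X=\Id+\beta j$ preserves the form of $\omega\cdot D+\frac12(VD_\theta+D_\theta V)$. The new coefficient $V_+$ is given by
\begin{equation}\label{V+}
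V_+\circ X=V+\omega\cdot\partial_\varphi\beta+V\partial_\theta\beta .
\end{equation}

\smallskip
\emph{Step 1 for $\alpha<1$: the transport part.} Write $V=c+f$, starting with $c=w(1)$, and let $\nu=\omega+cj$. For a cut-off level $R$, take
\[
\beta=\ii\sum_{0<|k|\le R}\iota(\nu\cdot k)f_ke^{\ii k\cdot\varphi}.
\]
Up to the discarded term, \eqref{V+} gives
\[
c_+=c+f_0,\qquad f_+\circ X=\sum_{|k|>R}f_ke^{\ii k\cdot\varphi}+f\partial_\theta\beta .
\]
We first take $N_*$ steps with $R=N_*\le K$. There are no small divisors in these steps. The class $\FF_{N_*}$ is preserved and each step gains a factor $\eps$. So we reach $f=O(\eps^{N_*})$.

We continue with $R=R_n$. Here we measure $f$ by $e_n(s)=\max_{h\le q}\sup_\lambda\|\partial_\lambda^hf\|_{H^{s-h}}$. The tame estimates for products and changes of variables \cite[Sections 4.2 and 9.3]{HHM} give the inequality of Lemma \ref{Lit}, with $\sigma'=\sigma'(d)$. We apply that lemma with $\mathsf b=N_*-1$. The composed diffeomorphisms converge in $C^\infty$ to $\Id+\beta j$, where $\beta$ has precision at least $N_*/3$. The constants $c_n$ converge to $c=w(1)+O(\eps^2)$, and $|c_n-c|\lesssim R_n^{-\mathsf b}$. So \eqref{G1} implies that the cut-off equals $1$ for $|k|\le R_n$ at step $n$.

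The operator is now $\omega\cdot D+\mathsf m(D_\theta)+P+\mathcal R$. Here
\[
\mathsf m(\xi)=\Omega_\alpha(\xi)+(c-w(1))\xi,\qquad P=P^*\in\FF(S^{p_0}),\qquad p_0=\oa .
\]

\smallskip
\emph{Step 1 for $\alpha>1$: the dispersive part.} Let $\ell$ be the average of $|z'|$ in $\theta$. We make three changes of variables.

First take $X=\Id+\beta j$ with $1+\partial_\theta\beta=|z'|/\ell$. The principal symbol becomes $-\kappa_0\ell^{-\alpha}[\xi]^\alpha$.

Next let $\kappa=\kappa_0\la\ell^{-\alpha}\ra_{\T^d}$. Take $X=\Id+\beta\omega$ with $\partial_\theta\beta=0$ and $1+\omega\cdot\partial_\varphi\beta=\kappa_0\ell^{-\alpha}/\kappa$. This turns $\omega\cdot D$ into $\rho^{1/2}\omega\cdot D\rho^{1/2}$, where $\rho=(1+\omega\cdot\partial_\varphi\beta)\circ X^{-1}$. The function $\rho$ does not depend on $\theta$, so it commutes with covariant operators. We multiply the operator by $\rho^{-1/2}$ on both sides. The principal symbol becomes $-\kappa[\xi]^\alpha$. Nonzero elements of $Z_0$ have $|k|\ge3$, so $\rho=1+O(\eps^3)$.

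Finally take $X=\Id+\beta j$ with $\partial_\theta\beta=0$. By \eqref{V+}, we can choose $\beta$ so that the $\theta$-average of the transport coefficient is a constant $c$.

The last two equations involve only the divisors $\omega\cdot k=\nu\cdot k$ with $k\in Z_0$. They are solved exactly under \eqref{G1}. The operator is now $\omega\cdot D+\mathsf m(D_\theta)+P+\mathcal R$, with
\[
\mathsf m(\xi)=\Omega_\alpha(\xi)+(c-w(1))\xi-(\kappa-\kappa_0)[\xi]^\alpha,\qquad P=P^*\in\tfrac12(\tilde VD_\theta+D_\theta\tilde V)+\FF(S^{p_0}).
\]
Here $\tilde V\in\FF$ has zero $\theta$-average, and $p_0=\max(\oa-1,2-\ua)<1$.

\smallskip
\emph{Step 2: lowering the order.} Let $P\in\FF(S^p)$. Let $g$ be the self-adjoint part of the operator with coefficients $\ii\varpi_kP_k$ for $k\ne0$, where
\[
\varpi_k=\begin{cases}\iota(\nu\cdot k)&\text{if }\alpha<1\text{ or }k\in Z_0,\\ -\big(\alpha\kappa\,(j\cdot k)\la\xi\ra^{\alpha-1}\big)^{-1}&\text{otherwise.}\end{cases}
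\]
The first case gives a symbol of order $\min(p,p_0)$. The second gives one of order $p+1-\ua$. Both orders are less than $1$, so Lemma \ref{Lcalc} applies. We have
\[
\big(\ii[\omega\cdot D+\mathsf m,g]\big)_k=\ii\big(\omega\cdot k+\mathsf m(\xi+j\cdot k)-\mathsf m(\xi)\big)g_k .
\]
Up to the discarded term, this equals $-P_k$ plus an error. The error has order $p+\oa-1$ if $\alpha<1$, and order $\max(p+1-\ua,\,p+\oa-\ua-1)$ if $\alpha>1$.

The other terms in the conjugation by $e^{\ii g}$ are commutators of $g$ with symbols of order $p$. So we can replace $\mathsf m$ by $\mathsf m+P_0$, where $P_0=O(\eps^2)$ in $S^{p_0}$. The new perturbation is self-adjoint. Its order is at most $p_0$ if $p=1$. If $p\le p_0$, its order is at most $p-\delta$, with $\delta=\delta(\ua,\oa)>0$.

Each step costs $\sigma$ in precision. Given $M$, after a number of steps depending only on $M,\ua,\oa$, the operator is $\DD+\mathcal R'$. Here $\DD$ is a diagonal normal form and $\mathcal R'\in\FF_{N'}(S^{-M})$, with $N'$ as large as we wish.

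\smallskip
\emph{Step 3: the remainder.} We use the norms
\[
\|T\|_s=\sum_{k,\xi}(1+|k|+|\xi|)^s|t_k(\xi)|,\qquad0\le s\le M-2 .
\]
They satisfy $\|TT'\|_s\lesssim\|T\|_s\|T'\|_0+\|T\|_0\|T'\|_s$. Let $\mathcal S$ be a set of pairs of blocks, invariant under $Z_0$. Let $\mathcal R''$ be the part of $\mathcal R'$ outside $\mathcal S$, and $[\mathcal R']$ the block diagonal part of $\mathcal R'-\mathcal R''$. Define $X$ by
\[
X_{BB'}=-\iota(\DD_{BB'})\mathcal R'_{BB'}\qquad\text{for }(B,B')\in\mathcal S,\ B\ne B',
\]
and by $0$ otherwise. Up to the discarded term,
\[
(\Id+X)^{-1}(\DD+\mathcal R')(\Id+X)=\DD+[\mathcal R']+(\Id+X)^{-1}\big(\mathcal R''+\mathcal R'X-X[\mathcal R']\big).
\]
The entries of $[\mathcal R']$ have $|k|\in\{0,2\}$. So they are $O(\eps^2)$, and $\DD+[\mathcal R']$ is again a normal form.

We first take $N'$ steps with $\mathcal S=\{{\rm dist}(B,B')\le N'\}$, where $N'\le K$. By \eqref{lowdet} and \eqref{iota}, nothing is discarded, and each step loses only $\sigma$ in the index $s$. The off-diagonal part of $\DD$ lies in $\FF_{N'}$, so a Neumann series shows that $X\in\FF_{N'}$. Each step gains a factor $\eps$, and we reach $\mathcal R'=O(\eps^{N'})$.

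We continue with $\mathcal S=\{\la B,B'\ra\le R_n\}$. Then $\|X\|_s\lesssim R_n^{2\sigma}\|\mathcal R'\|_s$. Lemma \ref{Lit} applies with $s_0=0$ and $\mathsf b=N'-1$, provided that $M$ is large. For large $N'$, the product of these last transformations converges to $\Id+O(\eps^N)$ in any prescribed norm $\|\cdot\|_s$. So the product of all the transformations of this step is local of order $0$, and so is its inverse.

The normal forms $\DD^{(n)}$ converge to a normal form $\DD$, with error $O(R_n^{-\mathsf b})$. For $\la B,B'\ra\le R_n$, the determinants of $\DD^{(n)}_{BB'}$ and $\DD_{BB'}$ therefore differ by less than $\frac12\gamma R_n^{-\tau}$. Hence nothing is discarded under \eqref{G2}.

\smallskip
\emph{Conclusion.} We choose the indices backwards. Step 3 fixes $N'$ and $M$. Then Step 2 fixes the number of flows, and hence the width. Steps 2 and 1 then fix $N_*$ and $K$. None of these choices depends on $\SSS$.

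Let $\Phi$ and $\Phi'$ be the products of the factors applied on the right and on the left. Statement (1) follows from Lemma \ref{Lloc}, and (3) has been checked. For (2), note that all discarded terms are $O(\eps^N)$ and that $\rho=1+O(\eps^3)$. The last assertion holds for each step, and the iterations converge uniformly.
\end{proof}

\section{Proof of the main results}

\subsection{The fixed point argument}
Take
\[
\sigma_1=\sigma+q+5,\qquad N=4\sigma_1,\qquad\varrho=10\sigma_1 .
\]
Let $N_*$, $K$ and the width $\mathsf c$ be given by Proposition \ref{Pred}. Put $N_0=N_*+\sigma_1+1$, and increase $K$ so that $K\ge\max(N_0,2^{\mathsf c}N+2)$. Thus $K$ depends only on $d,\ua,\oa$. \emph{We assume $(\mathrm N_K)$ on $J$.}

Let $\Pi_E$ be the projector on the modes in $E$, and $\Pi=\Id-\Pi_E-\Pi_0$. Let $\mathsf P$ be the real-linear orthogonal projection on real even functions, and $\mathsf P'$ the one on imaginary odd functions. For real even $u$ we have $F(u)=\mathsf P'F(u)$ and $L\mathsf P=\mathsf P'L$.

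We call a family $u(\lambda)$ \emph{equivariant} if, for each $i$, changing the sign of $x_i$ translates $u$ by $\pi e_i$.

We start from $u=\eps\sum x_i\cos\varphi_i$. We repeatedly subtract $L(0)^{-1}$ applied to the modes $|l|\le N_0$ of $\Pi F(u)$. By $(\mathrm N_K)$ there are no small divisors, and each step gains a factor $\eps$. This gives a real, even, equivariant trigonometric polynomial $u_0\in\FF_{N_0}$ with
\[
(\Id-\Pi)u_0=\eps\sum_ix_i\cos\varphi_i,\qquad\Pi F(u_0)=O(\eps^{N_0}).
\]

\begin{proposition}\label{Pfix}
For small $\eps$ there is an equivariant family $v=\Pi\mathsf Pv$, defined on $\mathcal O$, with $\|v\|_s\le C_s\eps^{N_*}$ for all $s$, and with the following property. If $\lambda$ is good for $u=u_0+v$, then $\Pi F(u)=0$.
\end{proposition}

\begin{proof}
Proposition \ref{Pred} uses finitely many derivatives of $u$. So there is $s_1$ such that it applies, with uniform bounds, to $u=u_0+v$ for every smooth $v=\Pi\mathsf Pv$ with $\|v\|_{s_1}\le\eps^{N_*}$. We may increase $s_1$ at will.

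\emph{The parametrix.} Let $\DD^+$ be block diagonal, with blocks $\iota(\DD_B)$ for $B\ne E$ and $0$ for $B=E$. Put
\[
G=\Phi\DD^+\Phi',\qquad G_\perp=\Pi G\Pi,\qquad L_\perp=\Pi L(u)\Pi .
\]
By \eqref{iota}, $\eps^\sigma G$ is local of order $\sigma+2$. For good $\lambda$ we have $G\tilde L=\Id-\Phi\Pi_E\Phi^{-1}$. Therefore
\begin{equation}\label{GL}
G_\perp L_\perp=\Pi-\mathcal Q,\qquad\mathcal Q=\Pi\Phi\Pi_E\Phi^{-1}\Pi+\Pi G\Pi_EL\Pi .
\end{equation}
For all $\lambda$, the operator $\mathcal Q$ satisfies
\[
\|\Delta_n\mathcal Q\Delta_{n'}\|\lesssim\eps2^{-\max(n,n')} .
\]
Indeed, $\Pi\Phi\Pi_E$ and $\Pi_EL\Pi$ are $O(\eps)$, and all the factors are local. Moreover $G\Pi_E=O(1)$ in $H^1$. To see this, note that the part of $\Phi'\Pi_E$ with $|l|>2^{\mathsf c}N$ is $O(\eps^{N/2})$ and decays at the rate $\varrho$. On the other modes, $\DD^+=O(1)$ by \eqref{lowdet}. In the same way, $L_\perp G_\perp=\Pi+O(\eps)$ in $L^2$ for good $\lambda$.

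Let $\mathsf c'$ be a common width for $\eps^\sigma G$ and $L$. Write
\[
T^\flat=\sum_{|n-n'|\le\mathsf c'}\Delta_nT\Delta_{n'},\qquad T^\sharp=T-T^\flat .
\]
Let $\mathcal E$ be the part of $\mathcal Q+G_\perp^\sharp L_\perp+G_\perp^\flat L_\perp^\sharp$ with $|n-n'|\le2\mathsf c'$. For all $\lambda$ and \emph{all} $s$,
\begin{equation}\label{band}
\|\mathcal Eh\|_s\lesssim_s\eps\|h\|_{s-1},\qquad\|G_\perp^\flat h\|_s\lesssim_s\eps^{-\sigma}\|h\|_{s+\sigma_1}.
\end{equation}
The constants depend on $v$ only through $\|v\|_{s_1}$, because these operators link only dyadic blocks at bounded distance. For good $\lambda$, \eqref{GL} gives
\begin{equation}\label{EE}
\mathcal E=\Pi-G_\perp^\flat L_\perp^\flat,
\end{equation}
since the right side has no blocks with $|n-n'|>2\mathsf c'$.

\emph{Paralinearization.} Let $\mathcal N(v)=\Pi F(u)-L_\perp^\flat v$. We use Meyer's telescopic sum. With $u^{n,t}=u_0+\sum_{n'<n}\Delta_{n'}v+t\Delta_nv$,
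\[
\mathcal N(v)=\Pi F(u_0)+\sum_n\int_0^1\Pi\big(L(u^{n,t})-L(u)^\flat\big)\Delta_nv\,dt .
\]
We claim that, for some fixed $s_0'$ and all $s\geq s_1$,
\[
\|\Delta_{n'}\big(L(u^{n,t})-L(u)^\flat\big)\Delta_n\|\lesssim_s\eps^N2^{-s(n'-n)_+}2^{-n(s_1-s_0')} .
\]
For $|n-n'|\le\mathsf c'$, apply Lemma \ref{Llin}(1) with $s=d+1$ to $u^{n,t}$ and $u$. Their difference is $O(\eps^{N_*}2^{-n(s_1-s')})$ in $H^{s'}$ for $s'\le s_1$. For $|n-n'|>\mathsf c'$, compare $L(u^{n,t})$ with $L(u_0)$. We have $\|u^{n,t}-u_0\|_{s'}\lesssim\eps^{N_*}2^{n(s'-s_1)}$ for $s'\ge s_1$. The off-diagonal blocks of $L(u_0)$ are $O(\eps^N)$ and decay rapidly. This proves the claim.

Taking $s_1\ge s_0'+\sigma_1+2$, we obtain for all $s\ge s_1$
\begin{equation}\label{para}
\|\mathcal N(v)\|_{s+\sigma_1}\lesssim_s\eps^{N_0}+\eps^N\|v\|_{s-1}.
\end{equation}

\emph{The fixed point.} Define $\mathcal T(v)=\mathsf P\big(\mathcal Ev-G_\perp^\flat\mathcal N(v)\big)$. By \eqref{band} and \eqref{para},
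\[
\|\mathcal T(v)\|_s\le C(s)\big(\eps^{N_*+1}+\eps\|v\|_{s-1}\big)\qquad(s\ge s_1).
\]
Put $C_{s_1}=1$, and $C_s=C(s)(1+C_{s-1})$ for integers $s>s_1$. Let $\mathcal K$ be the set of equivariant families $v=\Pi\mathsf Pv$ with $\|v\|_s\le C_s\eps^{N_*}$ for all integers $s\geq s_1$. It is convex, and it is compact in $C^0(\mathcal O;C^\infty(\T^d))$. For small $\eps$, the map $\mathcal T$ sends $\mathcal K$ continuously into itself. The Schauder--Tychonoff theorem gives a fixed point $v$.

Let $\lambda$ be good and let $f=\Pi F(u)$. By \eqref{EE}, the equation $v=\mathcal T(v)$ means that $\mathsf PG_\perp^\flat f=0$. Applying $L_\perp^\flat$ gives $\mathsf P'L_\perp^\flat G_\perp^\flat f=0$. But $L_\perp^\flat G_\perp^\flat=\Pi+O(\eps)$ in $L^2$, and $\mathsf P'f=f$. Hence $f=0$.
\end{proof}

We have $\Pi_0F(u)=0$, since $\Pi_0u=0$. It remains to cancel the real coefficients $F(u)_{e_i}=-F(u)_{-e_i}$. By equivariance, $F(u)_{e_i}$ is odd in $x_i$, so we can divide it by $x_i$ at the cost of one derivative. By \eqref{bif}, it suffices to solve a system of the form
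\begin{equation}\label{yy}
y_i=\frac{j_i}4\sum_{i'}\AAA_{ii'}x_{i'}^2+O(\eps).
\end{equation}
The contraction principle gives a solution $y=y(\alpha,x)$. \emph{From now on we substitute this value of $y$, and $O(\cdot)$ includes $q-1$ derivatives in $(\alpha,x)$.}

The pair $(\alpha,\eps x)$ carries a quasi-periodic patch of size $\eps$ as soon as \eqref{G1} and \eqref{G2} hold, together with
\begin{equation}\label{G3}
|(\omega-\Omega j)\cdot k|\ge\gamma|k|^{-\tau}\qquad(k\ne0).
\end{equation}

\subsection{Cantor set estimates}
We use the classical sublevel estimate; see for instance \cite{Ru}. If $h$ is real and $|h^{(n)}|\ge\beta$ on an interval, with $n\ge1$, then
\begin{equation}\label{sub}
|\{|h|\le\eta\}|\le C_n(\eta/\beta)^{1/n}.
\end{equation}
Modulo $Z_0$, there are $O(X^{d+1})$ pairs of blocks with $\la B,B'\ra\le X$. Each divisor in \eqref{G1} and \eqref{G2} is the determinant of a matrix $\mathsf D$ of size $n\le4d^2$. We attach to $\mathsf D$ its weight $\mathsf w$ and two points $l\in B$, $l'\in B'$. For $\DD_B$ we take $l'=0$. For \eqref{G1} we take the given $k$ and set $\Delta=0$. By \eqref{lowdet}, only the case $|k|>K$ needs attention.

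\begin{proof}[Proof of Theorem \ref{T1}]
The components of $\nu^0/\kappa_0$ are linearly independent analytic functions of $\alpha$, by the proof of Proposition \ref{Ptr}. The same holds for
\[
\omega_i^0-\Omega j_i=j_i\big(w(j_i)-w(1)-\Omega\big).
\]
If $\Omega=0$, this is because $1\notin\SSS$. If $\Omega\neq0$, evaluate a linear relation with coefficients $k_i$ at $\alpha=2$, where $\kappa_0=0$. This gives $k\cdot j=0$, and then $k=0$.

So all but countably many $\alpha_0\in(0,2)$ are transcendental and are not zeros of the two Wronskians. We show that each such $\alpha_0$ has a neighborhood in which the excluded set has measure $O(\eps^{1/q})$, uniformly in $x$. The theorem follows, because finitely many of these neighborhoods cover $(0,2)$ up to a set of measure $\eta/2$.

Choose $J$ around $\alpha_0$ on which $(\mathrm N_K)$ holds and the Wronskians do not vanish. Fix $x$. For small $\eps$,
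\begin{equation}\label{wr}
\max_{h<d}|\partial_\alpha^h(\nu\cdot k/\kappa)|\gtrsim|k|,\qquad\max_{h<d}|\partial_\alpha^h(\omega-\Omega j)\cdot k|\gtrsim|k| .
\end{equation}
By \eqref{nf}, \eqref{zz} and \eqref{Was}, for some $p<1$,
\[
\mathsf D/\kappa=f\,\Id+O(|k|^p),\qquad f=\begin{cases}\nu\cdot k/\kappa,&\alpha<1,\\ \nu\cdot k/\kappa-\Delta,&\alpha>1.\end{cases}
\]

We claim that, for large $|k|$, we have $\max_{h\le d}|\partial^h_\alpha f|\gtrsim|k|$. This is \eqref{wr} unless $\alpha>1$ and $\xi\ne\xi'$. In that case put $\mathsf L=\log(2+\max(|\xi|,|\xi'|))$. From $\Delta=\int_{\xi'}^\xi\alpha|t|^{\alpha-1}dt$ we get
\[
|\partial_\alpha^h\Delta|\lesssim|\Delta|\mathsf L^h,\qquad\text{and}\qquad|\partial_\alpha^d\Delta|\gtrsim|\Delta|\mathsf L^d\ \text{ for large }\mathsf L .
\]
Fix a large constant $C$, and then a large $\mathsf L_0$. There are three cases.
\begin{itemize}
\item If $\mathsf L\le\mathsf L_0$, then $\Delta=O(1)$, and \eqref{wr} applies.
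\item If $\mathsf L>\mathsf L_0$ and $|\Delta|\mathsf L^d\ge C|k|$, then $|\partial_\alpha^df|\gtrsim|k|$.
\item Otherwise $|\partial_\alpha^h\Delta|\lesssim C|k|/\mathsf L_0$ for $h<d$, and \eqref{wr} applies again.
\end{itemize}
This proves the claim.

Now consider a point $\alpha$ at which $|\det\mathsf D|\le1$. There $|f|\lesssim|k|^p$. In the case just discussed, this gives $|\Delta|\lesssim|k|$, and hence $\mathsf L\lesssim\log|k|$. So in all cases the derivatives of $f$ at this point are $O(|k|\log^q|k|)$.

If the $nd$-jet of the $n$-th power of a function vanishes, then the $d$-jet of that function vanishes. The \L ojasiewicz inequality on a ball in the space of jets therefore gives, for some $C=C(d)$,
\[
\max_{h\le nd}|\partial_\alpha^hf^n|\gtrsim|k|^n\log^{-C}|k| .
\]
The derivatives of $\det(\mathsf D/\kappa)-f^n$ at this point are $O(|k|^{n-1+p}\log^C|k|)$. So there is $K_*$, independent of $\eps$, such that for $|k|>K_*$
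\[
\max_{h\le nd}|\partial_\alpha^h\,{\rm Re}\det(\mathsf D/\kappa)|\ge1\qquad\text{wherever }|\det\mathsf D|\le1 .
\]

All derivatives of this determinant up to order $q-1$ are $O(\mathsf w^{8d^2})$ on $J$. Divide $J$ into $O(\mathsf w^{8d^2})$ intervals, so short that the derivatives up to order $nd$ vary by at most $\frac12$ on each. By \eqref{sub}, the set where $|\det\mathsf D|<\gamma\mathsf w^{-\tau}$ has measure
\[
O\big(\mathsf w^{8d^2}(\gamma\mathsf w^{-\tau})^{1/q}\big).
\]
By the choice of $\tau$, these bounds sum to $O(\eps^{1/q})$.

Finally, shrink $J$ around $\alpha_0$ so that $(\mathrm N_{K_*})$ holds. By \eqref{lowdet}, the divisors with $|k|\le K_*$ then exclude nothing for small $\eps$. Condition \eqref{G3} is treated in the same way, using \eqref{wr}.
\end{proof}

For a fixed exponent we need the normal form to second order.

\begin{lemma}\label{L2nd}
Let $J=\{\alpha\}$. Uniformly in the blocks and with $q-1$ derivatives in $x$, the matrices in \eqref{G2} satisfy
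\[
\mathsf D=\Big(\dd_0(l)-\dd_0(l')+\ii\epsilon'+\frac{\eps^2}4\sum_i\big(\dd_i(l)-\dd_i(l')\big)x_i^2\Big)\Id+\eps^2\mathcal J+o(\eps^2)(|k|+|\Delta|).
\]
Here $\epsilon'\in\{0,\pm1\}$, and $\mathcal J$ is a nilpotent matrix with bounded polynomial entries in $x$.
\end{lemma}

\begin{proof}
Fix a block $B$ and use Proposition \ref{Pred}(2). Conjugation by $\la D_\theta\ra^{1/2}$ changes $\DD_B$ only by a diagonal similarity, so we may ignore this factor. Let $\mathcal V$ be the restriction of $\Phi$ to the span of $B$, multiplied on the right so that its $B$-component is the identity. Since $\DD_B$ is a scalar plus $O(\eps^2)$, we still have $\tilde L\mathcal V=\mathcal V\DD_B+O(\eps^3)$.

The rows at distance one from $B$ determine $\mathcal V$ there to first order. The rows in $B$ then give
\[
\DD_B=\tilde L_{BB}-\sum_{{\rm dist}(l'',B)=1}\frac{\tilde L_{Bl''}\tilde L_{l''B}}{\dd_0(l'')-\dd_0(B)}+O(\eps^3).
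\]
Terms that link a point of $Z_0$ to a point outside $Z_0$ are absent, since the corresponding entries of $\tilde L$ vanish.

For $B=\{l\}$ with $\xi\ne0$, formula \eqref{Tay} turns this into
\begin{equation}\label{mu}
\DD_B=\omega\cdot l+\Omega_\alpha(\xi)-\frac{\eps^2}4\sum_i\xi\,\mathsf N(\xi,j_i)x_i^2+O_\xi(\eps^3).
\end{equation}
For $\xi=0$ we get $\omega\cdot l+\ii+O(\eps^3)$.

For $B=E$, the right side is the differential of the cubic map \eqref{bif} at $z_{\pm e_i}=\eps x_i/2$. By \eqref{yy}, up to $O(\eps^3)$, it sends $h$ to the vector with components
\[
\mp\frac{\eps^2}4j_ix_i\sum_{i'}\AAA_{ii'}x_{i'}(h_{e_{i'}}+h_{-e_{i'}})\qquad\text{at }\pm e_i .
\]
This map has square zero. Also $\DD_{E+k}=\omega\cdot k+\DD_E$. The map $X\mapsto\mathcal J_1X-X\mathcal J_2$ is nilpotent whenever $\mathcal J_1$ and $\mathcal J_2$ are.

It remains to make the error uniform in $\xi$. Let $\mathsf e_\eps(\xi)$ be the error in \eqref{mu} divided by $\eps^2$. By \eqref{nf} and Lemma \ref{Las},
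\[
\mathsf e_\eps=c_\eps\xi+\kappa_\eps[\xi]^\alpha+\mathsf z_\eps(\xi).
\]
Here $c_\eps$ and $\kappa_\eps$ are bounded, $\kappa_\eps=0$ if $\alpha<1$, and $\mathsf z_\eps$ satisfies \eqref{zz} uniformly in $\eps$. Also $\mathsf e_\eps(\xi)\to0$ for each fixed $\xi$. Taking $\xi$ large shows that $\kappa_\eps\to0$, and then that $c_\eps\to0$. Hence $\mathsf z_\eps\to0$ pointwise. By \eqref{zz}, its increments tend to $0$ uniformly. Therefore
\[
\mathsf e_\eps(\xi)-\mathsf e_\eps(\xi')=o(1)(|k|+|\Delta|).
\]
Together with \eqref{yy}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $J=\{\alpha\}$. The number $K$ depends only on $d$ and $\alpha$, and we may assume that $K\ge K_0(\alpha,d)$. By Propositions \ref{Ptr} and \ref{Pgen}, the pair $(\alpha,\SSS)$ is $K$-admissible in both cases.

Consider a divisor in \eqref{G2} with $|k|>K$. Recall that $|\Delta|\lesssim|k|+|\dd_0(l)-\dd_0(l')|$. By \eqref{TK}, there is $c_0>0$ such that one of the following two cases holds.

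In the first case $|\dd_0(l)-\dd_0(l')|\ge c_0|k|$. Lemma \ref{L2nd} then gives $|\det\mathsf D|\gtrsim1$.

In the second case $|\Delta|\lesssim|k|$, and $|\dd_i(l)-\dd_i(l')|\ge c_0|k|$ for some $i\ge1$. Then
\[
\mathsf D/(\eps^2|k|)=f\,\Id+\mathcal J/|k|+o(1).
\]
Here $f$ is a constant plus a bounded real quadratic form in $x$, and the coefficient of $x_i^2$ has modulus at least $c_0/4$. If the constant is large, the determinant of this matrix has modulus at least $1$. Otherwise, since $\mathcal J$ is nilpotent, the determinant equals $f^n+o(1)$ with $q-1$ derivatives. The derivative $\partial_{x_i}^{2n}$ of its real part is then bounded away from zero. By \eqref{sub} and Fubini's theorem,
\[
\big|\{x:|\det\mathsf D|<\gamma\mathsf w^{-\tau}\}\big|\lesssim(\gamma\eps^{-2n}\mathsf w^{-\tau})^{1/(2n)}\le(\eps\,\mathsf w^{-\tau})^{1/q}.
\]

The divisors in \eqref{G1} obey the same bound. For $k\in Z_0$ they are instances of \eqref{G2}. For $\alpha<1$ they are the limits of the scalar divisors as $\xi\to\infty$ with $k$ fixed, and the uniform estimates above pass to the limit.

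Finally, by \eqref{yy} and $\det\AAA\ne0$, for each $k\ne0$ there is an $i$ such that
\[
|\partial_{x_i}^2(\omega-\Omega j)\cdot k|\gtrsim\eps^2|k| .
\]
So \eqref{G3} is handled by \eqref{sub} as well. Summing over all the divisors, we exclude a set of $x$ of measure $O(\eps^{1/q})$. Since $a=\eps x$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS1} T. Alazard and C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.
\bibitem{AS2} T. Alazard and C. Shao, \emph{Paracomposition operators and paradifferential reducibility}, arXiv:2410.17211.
\bibitem{BBHM} P. Baldi, M. Berti, E. Haus and R. Montalto, \emph{Time quasi-periodic gravity water waves in finite depth}, Invent. Math. 214 (2018), 739--911.
\bibitem{BBM} P. Baldi, M. Berti and R. Montalto, \emph{KAM for autonomous quasi-linear perturbations of KdV}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1589--1638.
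\bibitem{BFM} M. Berti, L. Franzoi and A. Maspero, \emph{Traveling quasi-periodic water waves with constant vorticity}, Arch. Ration. Mech. Anal. 240 (2021), 99--202.
\bibitem{BHM} M. Berti, Z. Hassainia and N. Masmoudi, \emph{Time quasi-periodic vortex patches of Euler equation in the plane}, Invent. Math. 233 (2023), 1279--1391.
\bibitem{Bu} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. 6 (1982), 1--16.
\bibitem{CCG} A. Castro, D. C\'ordoba and J. G\'omez-Serrano, \emph{Existence and regularity of rotating global solutions for the generalized surface quasi-geostrophic equations}, Duke Math. J. 165 (2016), 935--984.
\bibitem{FG} R. Feola and F. Giuliani, \emph{Quasi-periodic traveling waves on an infinitely deep fluid under gravity}, arXiv:2005.08280.
\bibitem{FGMP} R. Feola, F. Giuliani, R. Montalto and M. Procesi, \emph{Reducibility of first order linear operators on tori via Moser's theorem}, J. Funct. Anal. 276 (2019), 932--970.
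\bibitem{GIP} J. G\'omez-Serrano, A. D. Ionescu and J. Park, \emph{Quasiperiodic solutions of the generalized SQG equation}, arXiv:2303.03992.
\bibitem{HH} Z. Hassainia and T. Hmidi, \emph{On the V-states for the generalized quasi-geostrophic equations}, Comm. Math. Phys. 337 (2015), 321--377.
\bibitem{HHM} Z. Hassainia, T. Hmidi and N. Masmoudi, \emph{KAM theory for active scalar equations}, arXiv:2110.08615.
\bibitem{Ho3} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Ho} L. H\"ormander, \emph{The Nash--Moser theorem and paradifferential operators}, in Analysis, et cetera, Academic Press, 1990, 429--449.
\bibitem{Ru} H. R\"ussmann, \emph{Invariant tori in non-degenerate nearly integrable Hamiltonian systems}, Regul. Chaotic Dyn. 6 (2001), 119--204.
\end{thebibliography}
\end{document}
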